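\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\con}{\mathbin{\lrcorner}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\Stab}{Stab}

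\title[Fixed loci of arbitrary finite symplectic groups]{Fixed loci of arbitrary finite symplectic groups on manifolds of $K3^{[n]}$ type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the fixed locus of every finite group of symplectic automorphisms of a manifold of $K3^{[n]}$ type, with no assumption on $n$ or on the action. Either all components are of $K3^{[k]}$ type, or all are deformations of products $A\times A^{[k-1]}$ with $A$ an abelian surface. Their numbers are coefficients of a theta series that depends only on the coinvariant lattice with its group action. The series is explicit for all cyclic groups and for all coinvariant lattices coming from K3 surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a hyperk\"ahler manifold of $K3^{[n]}$ type, $n\ge2$, and let $G$ be a finite group of symplectic automorphisms of $X$. Write $S_G(X)\subset H^2(X,\ZZ)$ for the coinvariant lattice, and $N_k$ for the number of components of $X^G$ of dimension $2k$. A point counts as a manifold of $K3^{[0]}$ type, and $\Theta[m]$ is the coefficient of $q^m$ in a series $\Theta$.

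Building on \cite{BG}, Kamenova, Mongardi and Oblomkov \cite{KMO} treated the case where $X=S^{[n]}$ and $G$ acts through the K3 surface $S$. The components are then of $K3^{[k]}$ type, and $N_k=\Theta_G[n-|G|k]$ for a product $\Theta_G$ of theta functions of root lattices. They extend this to actions that are numerically standard in cohomology, provided that $n-1$ is a prime power or $G$ is one of 12 of the 81 groups acting on K3 surfaces.

We remove all of these hypotheses. Call a symplectic automorphism \emph{exceptional} if it has order $3$ and coinvariant lattice of rank $18$, or order $5$ and coinvariant lattice of rank $20$.

\begin{theorem}\label{thm:1}
Let $X$ be of $K3^{[n]}$ type and let $G$ be any finite group of symplectic automorphisms of $X$. There is a Laurent series $\Theta_G$, depending only on the $G$-lattice $S_G(X)$ and not on $X$ or $n$, such that one of the following holds.
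\begin{enumerate}
\item[(a)] Every component of $X^G$ is of $K3^{[k]}$ type, and
$$N_k=\Theta_G[n-|G|k]\qquad\text{for all }k\ge0.$$
\item[(b)] Every component of $X^G$ is deformation equivalent to $A\times A^{[k-1]}$, with $A$ an abelian surface and $k\ge1$. The same formula holds for all $k\geq1$, and $G$ contains an exceptional element.
\end{enumerate}
The part of $\Theta_G$ with exponents congruent to $n$ modulo $|G|$ is either zero or the theta series \eqref{eq:theta} of a coset of a definite lattice. This lattice has rank $\rk S_G(X)$ in case (a) and $\rk S_G(X)-16$ in case (b).
\end{theorem}

In particular, the formula of \cite{KMO} is valid for all $n$ and all 81 groups. Of the three conditions defining a numerically standard action, only the first is needed.

\begin{theorem}\label{thm:2}
Suppose that $S_G(X)\cong S_G(S)$ as $G$-lattices, for a symplectic action of $G$ on a K3 surface $S$. Then all components of $X^G$ are of $K3^{[k]}$ type, and $N_k=\Theta_G[n-|G|k]$, where $\Theta_G$ is the series attached to $(S,G)$ in \cite{KMO}.
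\end{theorem}

For a single automorphism there is always a closed formula. Let $\Lambda$ be the Mukai lattice of $X$. As a rational representation it is the sum of $H^2(X,\QQ)$ and a trivial line.

\begin{theorem}\label{thm:3}
Let $G=\langle g\rangle$ have order $d$.
\begin{enumerate}
\item If $g$ is not exceptional, then all components of $X^g$ are of $K3^{[k]}$ type, and $N_k$ is the coefficient of $q^{n-dk}$ in
$$\prod_{m\ge1}\frac{(1-q^{dm})^{24}}{\det(1-q^mg\,|\,\Lambda)}.$$
\item If $g$ is exceptional, then $n\equiv2\pmod 3$ for $d=3$, and $n\equiv3,4\pmod5$ for $d=5$. All components are deformations of $A\times A^{[k-1]}$. For $k\ge1$,
$$N_k=\frac1{2d}\,\#\bigl\{x\in A_{d-1}^*\ :\ d\,x^2/2=n-1-d(k-1)\bigr\},$$
where $A_{d-1}^*$ is the weight lattice of the root system $A_{d-1}$.
\end{enumerate}
\end{theorem}

The proofs start from a lattice statement. Write $H^2(X,\ZZ)=v^\perp\subset\Lambda$ with $v$ primitive.

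\begin{theorem}\label{thm:4}
For every pair $(X,G)$ there is a $G$-invariant $u\in\Lambda$ with $(u,v)=1$.
\end{theorem}

This strengthens Mongardi's conjecture, which says that the form on $\Lambda^G$ is not divisible by any prime. The conjecture was recently proved by Fu, Wang and Zheng \cite{FWZ}. We use their theorem, together with the computer classification of H\"ohn and Mason \cite{HM}.

Apart from \cite{KMO}, the closest earlier work is that of Beckmann and Oberdieck \cite{BO}, whose framework we adopt. They cover the fixed locus by moduli spaces of equivariant objects. When a two-dimensional moduli space is available, they identify the equivariant category with that of a surface. They also compute the Euler characteristic of $X^g$. As noted in \cite{KMO}, this does not count the components for general $G$. We show that in a suitable model the surface always exists and the covering is trivial. That the count depends only on $S_G(X)$ comes from complex multiplication. For $n=2$, fixed loci of cyclic groups are treated in \cite{HM2}.

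For non-cyclic groups outside Theorem \ref{thm:2}, we do not give a Gram matrix for the lattice in Theorem \ref{thm:1}. We do not consider manifolds of Kummer type.

\section{Admissible groups}\label{sec:adm}

In this section we prove Theorem \ref{thm:4} and show that the numbers $N_k$ depend only on $n$ and $S_G=S_G(X)$. We assume throughout that $G\ne1$.

The embedding $H^2(X,\ZZ)=v^\perp\subset\Lambda=U^4\oplus E_8(-1)^2$, with $v^2=2n-2$, is due to Markman \cite[Section 9]{Mar}. The group $G$ acts on $\Lambda$ fixing $v$. The lattice $S_G$ is negative definite and has no vector of square $-2$, and $S_G(-1)$ is the coinvariant lattice of an action of $G$ on the Leech lattice; see \cite{Mon}, \cite[Section 2]{FWZ} and \cite{FWZ2}. By Proposition \ref{prop:HM} of the appendix, either $G\subset M_{23}$ or $S_G$ is one of five lattices.

For $G\subset M_{23}$ we use the Niemeier lattice
$$\Gamma=\{x\in\ZZ^{24}: x\bmod 2\text{ is a Golay codeword}\},\qquad x^2=\tfrac12\textstyle\sum x_i^2 .$$
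As $G$ fixes a coordinate, its coinvariant lattices in the Leech lattice and in $\Gamma$ coincide. So $S_G(-1)$ consists of the vectors of $\Gamma$ with sum zero on each $G$-orbit.

\subsection{Divisibility of the Mukai vector}

\begin{lemma}\label{lem:golay}
Let $G\subset M_{23}$ be a $2$-group. Every class of order two in the discriminant group of $S_G(-1)$ contains a vector of norm at most $4$.
\end{lemma}

\begin{proof}
Suppose first that $G$ is elementary abelian, and let $y$ be shortest in its class. Each $g\neq1$ has coinvariant lattice $E_8(2)$, whose covering radius is $\sqrt2$. The projection $(y-gy)/2$ lies in the Voronoi cell of this lattice, so it has norm at most $2$. The average of these norms over $G$ is $y^2/2$. Hence $y^2\le4$. (A similar averaging is used in \cite{FWZ}.)

Otherwise, the Frattini subgroup of $G$ contains a central involution $z$. Its fixed set is an octad $O$, and $z$ acts on the complement $O'\cong\mathbb F_2^4$ by a translation. Recall that the codewords supported on $O'$ are the $32$ affine functions, and that every even subset of $O$ is the trace of a codeword \cite[Chapters 10, 11]{CS}.

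Every subgroup of index two contains $z$, so each orbit $\Omega\subset O'$ has size divisible by $4$. Being stable under a translation, $\Omega$ is then orthogonal to the affine functions. Thus it is the trace on $O'$ of two codewords, which are complementary on $O$. Both are $G$-invariant, because $G$ fixes a point of $O$.

Write the class as $\lambda-\bar\lambda$, where $\lambda\in\Gamma$ and $\bar\lambda$ is its $G$-average. Then $2\bar\lambda\in\Gamma$. The set $B$ of coordinates where $\bar\lambda$ is not an integer is an invariant codeword without fixed points. Hence either $B\cap O=\emptyset$, or $|B\cap O|=4$ and $|B\cap O'|\ge4$. We look for $\mu\in\Gamma$ with the same orbit sums as $\lambda$ and with small \emph{cost} $\sum(\mu_i-\bar\lambda_i)^2$.

On $O$, choose $\mu$ with the right orbit sums and with $|\mu_i-\bar\lambda_i|\le1/2$. This costs $|B\cap O|/4$. Choose $c$ uniformly among the $32$ codewords that agree with $\mu-\lambda$ modulo $2$ on $O$. Its coordinates on $O'$ are uniform and pairwise independent. It meets each orbit in $O$ evenly. By the second paragraph above, it therefore meets each orbit $\Omega\subset O'$ evenly. We require $\mu\equiv\lambda+c\pmod2$ and define $\mu$ on $\Omega$ as follows.
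\begin{itemize}
\item If $\Omega\not\subset B$, the required parity differs from that of $\bar\lambda$ at an even number of points. Put $\mu_i-\bar\lambda_i=\pm1$ there, with equally many signs of each kind, and $\mu_i=\bar\lambda_i$ elsewhere. The expected cost is $|\Omega|/2$.
\item If $\Omega\subset B$, start with the deviations $\mu_i-\bar\lambda_i=\pm1/2$ dictated by parity. Their sum $\delta$ is an even integer, and $\delta^2$ has expectation $|\Omega|/4$. Change $|\delta|/2$ deviations from $\pm1/2$ to $\mp3/2$ to make the sum zero. The cost is $|\Omega|/4+|\delta|\le|\Omega|/4+\delta^2/2$, with expectation at most $3|\Omega|/8$.
\end{itemize}
The expected total cost is at most $|B\cap O|/4+8-|B\cap O'|/8\le 17/2$. So the class contains a vector of norm at most $17/4$. All norms in a class of order two lie in $\frac12\ZZ$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4}]
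Suppose that a prime $\ell$ divides $(v,\Lambda^G)$, and let $P$ be a Sylow $\ell$-subgroup. For $x\in\Lambda^P$ we have $[G:P](v,x)=(v,\sum_{g\in G/P}gx)$. So we may assume that $G$ is an $\ell$-group.

The vector $v/\ell\in(\Lambda^G)^*$ is glued to a class $c\in S_G^*/S_G$ of order $\ell$. Let $s\in jc$ with $1\le j\le\ell/2$, and put $w=jv/\ell+s\in\Lambda$. If $|s^2|\le4$, then $w^2\ge-2$ and $0<(w,v)\le v^2/2$. In that case $s$ is proportional to a wall divisor, and $S_G$ contains none \cite{Mon}, \cite[Sections 2.3, 3.1]{FWZ}. Thus all vectors in the non-zero multiples of $c$ have $|s^2|>4$.

For $\ell=2$ this contradicts Proposition \ref{prop:HM} and Lemma \ref{lem:golay}. For odd $\ell$ we use packing bounds, as in \cite{GGOV,FWZ2}. Adjoining $c$ to $S_G(-1)$ gives a lattice of minimum at least $4$, hence of center density at least $\ell/\sqrt{|\det S_G|}$. By the list in Proposition \ref{prop:HM}, this is at least $1/9$, $1/9$, $1/\sqrt{27}$, $1/3$ in ranks $12,16,18,20$ respectively. The upper bounds of Cohn and Elkies \cite{CE} in these ranks are less than $0.063$, $0.108$, $0.166$, $0.279$. This is a contradiction.
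\end{proof}

\subsection{Deformation and conjugation}

\begin{defn}
A \emph{triple} $(\Lambda,G,v)$ consists of an even unimodular lattice of signature $(4,20)$, a finite group $G\subset O(\Lambda)$, and $v\in\Lambda^G$ with $v^2=2n-2>0$ and $(v,\Lambda^G)=\ZZ$. We require the coinvariant lattice $S_G$ to be negative definite without vectors of square $-2$. We put $T=v^\perp\cap\Lambda^G$.
\end{defn}

Every pair $(X,G)$ gives a triple. Conversely, take a triple and an oriented positive plane $\Pi\subset T_\QQ$. Then $\Lambda$ is the Mukai lattice of a K3 surface $S$ of Picard rank $20$ with transcendental space $\Pi$. Choose a very general positive $h\in T_\RR\cap\Pi^\perp$. The algebraic classes orthogonal to $v$ and $h$ form $S_G$. So, for a suitable sign of $h$, there is $\sigma\in\Stab^\dagger(S)$ with central charge $Z=(v+ih,-)$ \cite{Bri}. By \cite[Proposition 1.4]{Huy}, $G$ lifts to a group of autoequivalences fixing $\sigma$.

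Let $w\in\Lambda^G$ be algebraic, with
\begin{equation}\label{eq:good}
w^2>0,\qquad (w,v)\ne0,\qquad (w,\Lambda^G)=\ZZ.
\end{equation}
If $Z(x)=tZ(w)$ with $t\in\RR$, then $t\in\QQ$ and $x-tw\in S_G\otimes\QQ$, so $t\in\ZZ$. Hence semistable objects of class $w$ are stable. By \cite{BM}, $M_\sigma(w)$ is a projective manifold of $K3^{[w^2/2+1]}$ type, and it has triple $(\Lambda,G,w)$. We call $M_\sigma(v)$ the \emph{model} attached to $\Pi$. Note that $|G|$ kills the discriminant group of $\Lambda^G$. So for primitive $w$, the last condition in \eqref{eq:good} need only be checked modulo $|G|$.

The next lemma is the Torelli argument of \cite{Mon2,KMO0}.

\begin{lemma}\label{lem:def}
Pairs with isomorphic triples are deformation equivalent.
\end{lemma}

\begin{proof}
Up to sign, the isomorphism restricts to a parallel transport operator on $H^2$ \cite[Theorem 9.8]{Mar}. After a small deformation, both periods are very general in the period domain of $T$. At such a point the N\'eron--Severi lattice is $S_G$. It has no wall divisors, so the K\"ahler cone is the positive cone. Two very general periods are joined by a chain of twistor lines meeting in very general points, and the twistor deformation of an invariant K\"ahler class preserves the action. So we may assume that the periods agree. The Torelli theorem \cite[Theorem 1.3]{Mar} then gives an isomorphism. It is equivariant because automorphisms act faithfully on $H^2$.
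\end{proof}

We shall use Witt's theorem in its integral form: an isometry between primitive sublattices of an even unimodular $\ZZ_\ell$-lattice extends to the whole lattice \cite[\S4]{Kne}. The following argument is modelled on the description of the Galois conjugates of a singular K3 surface by the genus of its transcendental lattice \cite{Sch}.

\begin{proposition}\label{prop:galois}
The number of components of $X^G$ with given dimension and first Betti number depends only on $n$ and the $G$-lattice $S_G$.
\end{proposition}

\begin{proof}
Extend elements $\phi\in O(T)(\Af)$ by the identity on $S_G\oplus\ZZ v$, where $\Af$ denotes the finite adeles. Then $\phi\Lambda:=\Lambda_\QQ\cap\phi(\Lambda\otimes\widehat\ZZ)$ defines a triple. By Theorem \ref{thm:4}, $S_G\oplus\ZZ v$ is primitive. So Witt's theorem, over $\QQ$ and over each $\ZZ_\ell$, shows that all triples with the given $n$ and $S_G$ arise in this way. By Lemma \ref{lem:def}, our numbers are functions of $\phi$.

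\emph{Step 1: they depend only on $\det\phi\in\prod_\ell\{\pm1\}$.} Take the model attached to a plane $\Pi$, and let $t\in SO(\Pi)(\Af)$. We apply the main theorem of complex multiplication for K3 surfaces \cite{Riz}. It provides an automorphism $\gamma$ of $\CC$ such that the induced map from $\Pi\otimes\Af$ to the adelic transcendental space of $S^\gamma$ is $t$ followed by a rational isometry. On algebraic classes the induced map is itself rational. Hence the conjugate of $(M_\sigma(v),G)$, which is a moduli space on $S^\gamma$, has triple $(t\Lambda,G,v)$. Conjugation does not change our numbers. The same applies with $\phi\Lambda$ in place of $\Lambda$.

By weak approximation, a product of two reflections of $T\otimes\QQ_\ell$ is a limit of rotations in positive rational planes. So the groups $SO(\Pi)(\Af)$ generate a dense subgroup of $SO(T)(\Af)$. Stabilizers of lattices are open, and Step 1 follows.

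\emph{Step 2: changing the determinant.} Call $\ell$ \emph{bad} if $\ell$ divides $x^2/2$ for all $x\in T$. At any other prime, some reflection of $T\otimes\ZZ_\ell$ preserves $\Lambda\otimes\ZZ_\ell$, so the sign at $\ell$ is irrelevant. A rational reflection changes all signs at once. We are therefore done if at most one prime is bad.

At a bad prime, the quadratic form on $\Lambda^G/\ell$ vanishes on the hyperplane $v^\perp$. So the bilinear form has rank at most two, and the quadratic form vanishes on its radical. For each of the five lattices in Proposition \ref{prop:HM}(ii), this leaves only one prime.

Let $G\subset M_{23}$. Witt's theorem identifies $\Lambda\otimes\ZZ_\ell$ with $\Gamma(-1)\otimes\ZZ_\ell$ equivariantly. For odd $\ell$, the quadratic form on $\Gamma^G\otimes\ZZ_\ell$ is diagonal, and its entries are the orbit sizes. There are at least four orbits, and one has size $1$. If $\ell$ is bad, it follows that $\ell\in\{3,5,7,11\}$, that exactly two sizes are prime to $\ell$, and that $-23$ is a square modulo $\ell$. Hence $\ell=3$. The form modulo $3$ is then a hyperbolic plane plus its radical, and $3\mid v^2$.

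It remains to treat the case where $2$ and $3$ are both bad. We claim that some orbit $\Omega$ has size $m$ divisible by exactly one of them. If not, the sizes are $1$, then $5$ or $11$, and at least two multiples of $6$. An orbit of size $5$ lies in a unique octad, which yields an invariant set of size $3$. An element of order $11$ has only two fixed points. Both cases are impossible, which proves the claim.

Let $\ell\in\{2,3\}$ be the prime dividing $m$. Changing signs on $\Omega$ is an isometry of $\Gamma$ commuting with $G$. Let $f$ be its restriction to $S_G$. On $\Gamma^G$ it is the reflection in a vector $x$ with $x^2=2m$ and $(x,\Gamma^G)\subset m\ZZ$. At primes not dividing $m$, the map $f$ therefore extends by the identity on $\Lambda^G$. At $\ell$, the plane $\langle u,v\rangle$ with $(u,v)=1$ is unimodular. The projection $x'$ of $x$ to its complement satisfies $x-x'\in m\langle u,v\rangle$. So the reflections in $x$ and $x'$ agree on the discriminant group, and $f$ extends by the reflection in $x'\in T\otimes\ZZ_\ell$.

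Using Witt's theorem at the remaining primes, we get $\psi\in O(T)(\Af)$ with $f\psi\Lambda=\Lambda$, whose determinants at $2$ and $3$ are opposite. The triples $\phi\psi\Lambda$ and $\phi\Lambda$ are isomorphic through $f$. This completes the proof.
\end{proof}

The next lemma will let us compare different dimensions.

\begin{lemma}\label{lem:genus}
Fix a triple, and consider only triples with the same $G$-lattice $S_G$.
\begin{enumerate}
\item Every $n'\ge2$ with $n'\equiv n\pmod{|G|}$ occurs.
\item There are integers $m_0$ and $c$ with the following property. For all large $m\equiv m_0\pmod{|G|^c}$, some triple with the same $n$ contains $u\in\Lambda^G$ such that $(u,v)=1$, $u^2=2m$, and all vectors $v+t|G|u$ with $t\in\ZZ$ are primitive.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to find the required vector over each $\ZZ_\ell$. Indeed, Hasse--Minkowski then gives a rational vector with the same products, and an adelic isometry of $\Lambda^G_\QQ$ (of $T_\QQ$ in case (2)) moves the local solutions to it.

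Let $(u_0,v)=1$ and $m_0=u_0^2/2$. Suppose that $\ell$ divides $|G|$. For (1), take $v+t|G|u_0$ and solve $t+|G|t^2m_0=(n'-n)/|G|$ by Hensel's lemma. For (2), the function $u^2$ on $\{(u,v)=1\}$ has non-zero differential at $u_0$, so it takes all values near $2m_0$.

For the other primes, $\Lambda^G\otimes\ZZ_\ell$ is the sum of $U$ and an even unimodular lattice of rank at least two. The second summand represents all units. So every primitive binary quadratic form embeds primitively, which gives both statements.
\end{proof}

\section{Computations of fixed loci}\label{sec:comp}

In this section $X=M_\sigma(v)$ is a model with $X^G\ne\emptyset$. We assume that there is an algebraic class $u\in\Lambda^G$ with $(u,v)\equiv1\pmod{|G|}$. By Theorem \ref{thm:4}, this can be arranged by taking $\Pi$ orthogonal to $u$.

\subsection{The equivariant category}

Fix $E_0\in X^G$ and isomorphisms $gE_0\cong E_0$. The isomorphisms of functors $g\circ g'\cong gg'$ are unique up to scalars, and we normalize them by their effect on $E_0$. This defines an action of $G$ on $D^b(S)$ for which $E_0$ is linearized.

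Let $\cC$ be the equivariant category. It is smooth and proper, with Serre functor $[2]$; see \cite{BO} and \cite[Section 3]{BP}. Write $\pi^*\colon\cC\to D^b(S)$ for the forgetful functor and $\pi_*$ for its two-sided adjoint. Then $\pi^*\pi_*=\bigoplus_g g$, and $\pi_*\pi^*$ is the tensor product with the regular representation. Let $\cN$ be the numerical Grothendieck group of $\cC$, with the pairing $-\chi$. It is a module over the representation ring $R(G)$.

\begin{lemma}\label{lem:trace}
Let $y\in\cN$ satisfy $\pi^*y\equiv v\pmod{|G|\Lambda}$. If $\rho\in R(G)\otimes\CC$ annihilates $y$, then its character vanishes on all elements of prime power order, including $1$.
\end{lemma}

\begin{proof}
Let $w$ be the primitive vector on the ray of $u+j|G|v$, for large $j$. Then $(w,v)$ is prime to $|G|$, and $w$ satisfies \eqref{eq:good}. Let $g$ have order a power of $\ell$. By the holomorphic Lefschetz formula, $g$ fixes a point $F\in M_\sigma(w)$. We linearize $F$ for the cyclic group $H=\langle g\rangle$.

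Let $E$ have class $y$. The supertrace of $g$ on $\Ext^*(F,\pi^*E)$ is congruent to $-(w,v)$ modulo a prime above $\ell$, so it is non-zero. Pairing $\rho y$ with $\mathrm{Ind}_H^G(F\otimes\psi)$, for all characters $\psi$ of $H$, shows that $\rho\otimes\Ext^*(F,\pi^*E)$ vanishes in $R(H)\otimes\CC$. Now evaluate at $g$.
\end{proof}

The stability condition $\sigma$ induces $\sigma_G$ on $\cC$, and $E$ is $\sigma_G$-semistable if and only if $\pi^*E$ is $\sigma$-semistable \cite{BO}. For fixed $A$, the total dimension of $\Ext^*(A,E)$ is at most a constant times the mass of $E$. For a line bundle $A$ on $S$, this follows from the triangle defining its spherical twist, which preserves $\Stab^\dagger(S)$. Line bundles generate $D^b(S)$, so the bound holds there, and it passes to $\cC$ through $\pi^*$.

Consequently $\sigma_G$ has the support property with respect to all of $\cN$. Moreover, by \cite[Section 2]{HLR}, for each $\tau$ in the connected component of $\sigma_G$, the $\tau$-semistable objects of class $y$ and given phase form an open substack $\fM_\tau(y)$ of finite type, with a proper good moduli space. From now on $\tau$ lies in this component. We call $\tau$ \emph{generic} if non-proportional classes have $\RR$-independent central charges.

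\begin{lemma}\label{lem:wall}
Whether $\fM_\tau(y)$ is empty does not depend on the generic $\tau$.
\end{lemma}

\begin{proof}
This is the argument of Joyce and Toda \cite{Joy,Tod}. Let $\tau$ be generic and close to an arbitrary $\tau_0$. Stratify $\fM_{\tau_0}(y)$ by Harder--Narasimhan type for $\tau$. Serre duality kills the relevant groups $\Ext^2$, so in the Grothendieck ring of stacks
$$[\fM_{\tau_0}(y)]=\sum\mathbb L^{\sum_{i<j}(y_i,y_j)}\prod_i[\fM_\tau(y_i)].$$
The sum is over unordered decompositions of $y$ into pairwise non-proportional classes of the same $\tau_0$-phase. By induction on the mass, $[\fM_\tau(y)]$ is the same for all generic $\tau$ near $\tau_0$. A non-empty stack has non-zero class.
\end{proof}

If these stacks are non-empty, we call $y$ \emph{effective}. Then $\fM_\tau(y)\ne\emptyset$ for every $\tau$. The class of an object that is stable for some $\tau$ is effective. We call an effective class \emph{minimal} if it is the smallest one on its ray. For minimal $b$ and generic $\tau$, the moduli space $M_\tau(b)$ parametrizes stable objects. It is a smooth proper symplectic algebraic space of dimension $b^2+2$.

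\subsection{Chern classes on moduli spaces}

Let $M$ be a component of such a space, of dimension $2k=b^2+2>2$. A universal object $\cU$ exists on a finite gerbe over $M$. This gerbe has the same Hodge cohomology as $M$, and we do not distinguish them. For $A\in\cC$, put $\Phi A=R\mathcal Hom_\cC(A,\cU)$, a perfect complex on $M$.

The complex $\mathcal R=R\mathcal Hom_\cC(\cU,\cU)$ has the Serre trace $\Tr\colon\mathcal R\to\cO[-2]$. The identity and the Atiyah class $\at$ along $M$ identify the fibre of $\Tr$ with $\cO\oplus T_M[-1]$. Put
$$\gamma=\Tr(e^{\at})\in\bigoplus_{j\ge2}H^{j-2}(M,\Omega^j).$$
Its first component is the symplectic form $\omega$.

Each $A\in\cC$ defines a natural transformation $\xi_A\colon\mathrm{id}\to[2]$, by
$$F\to R\Hom(F,A)^\vee\otimes A\cong R\Hom(A,F)\otimes A[2]\to F[2].$$
By construction, $\Tr(f\circ\xi_A)$ is the supertrace of $f$ on $R\Hom(A,F)$, and this also holds in families. In particular $\Tr\xi_A(F)=\chi(A,F)$. So if $([A],b)=0$, we can write
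$$\xi_A(\cU)=\beta_A+\theta_A\con\at,\qquad\beta_A\in H^2(M,\cO),\quad\theta_A\in H^1(M,T_M).$$
Contraction with $\theta_A$ is a derivation of $H^*(M,\Omega^*)$. Its image integrates to zero, since $\Omega^{2k+1}=0$. Put $D_A=\beta_A\wedge+\,\theta_A\con$. For a stable object $F$, let $\mathrm{vol}_F\in\Ext^2(F,F)$ have trace one. Then, up to universal signs,
\begin{equation}\label{eq:D}
D_A\gamma=\ch(\Phi A),\qquad D_A\ch(\Phi F)=\chi(A,F)\,\tr(\mathrm{vol}_F\circ e^{\at}\,|\,\Phi F).
\end{equation}
Indeed, by cyclicity, applying $D_A$ to either trace of $e^{\at}$ inserts $\xi_A(\cU)$ into it. The first formula is then the defining property of $\xi_A$. For the second, naturality shows that $\xi_A(\cU)$ acts on $\Phi F$ as $\xi_A(F)=\chi(A,F)\mathrm{vol}_F$ does.

\begin{lemma}\label{lem:index}
The category $\cC$ is indecomposable, and $\cN$ has signature $(2,\rk\cN-2)$.
\end{lemma}

\begin{proof}
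If $E\in X$ has trivial stabilizer, then $\pi_*E$ is $\sigma_G$-stable. Any two such objects have non-zero Euler pairing. Let $F$ be any $\sigma_G$-stable object. The class $\pi^*[F]$ is non-zero, so the complex $R\Hom(\pi^*F,-)$ on $X$ has non-zero rank or non-zero first Chern class. Its support thus has codimension at most one, and it meets the locus where $G$ acts freely. Hence $\Ext^*(F,\pi_*E)\ne0$ for some such $E$. So all $\sigma_G$-stable objects are linked by non-zero Ext groups, and $\cC$ is indecomposable.

Let $b$ be the minimal class on the ray of $\pi_*v$, and take $M$ for a generic $\tau$ close to $\sigma_G$. Put $\eta_F=\tr(\mathrm{vol}_F\,|\,\Phi F)\in H^2(M,\cO)$. If $\Ext^*(F,F')\ne0$, then $\mathrm{vol}_F$ and $\mathrm{vol}_{F'}$ are, up to the Koszul sign, the two compositions of a Serre dual pair. So $\eta_F=\eta_{F'}$ by cyclicity. Thus $\eta=\eta_F$ is the same for all $\sigma_G$-stable $F$.

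To compute $\eta$, take $F=\pi_*E$. Then $\Phi F$ is the Fourier--Mukai transform of $E^\vee$ with kernel $\pi^*\cU$. The actions of a kernel on Hochschild homology and on cohomology agree \cite{MS}; we apply this on a smooth projective variety dominating the gerbe. It follows that $\eta$ spans the image of $H^{0,2}(S)$ under $\ch_2(\pi^*\cU)$. The image of $H^{2,0}(S)$ is spanned by $\omega$. So $\eta$ is a non-zero multiple of $\bar\omega$.

For a real combination $y$ of $\sigma_G$-stable objects with $(y,b)=0$, put $\lambda_y=c_1(\Phi y)$. After rescaling $\omega$ and $\eta$, \eqref{eq:D} gives
$$\theta_y\con\omega=\lambda_y,\qquad\theta_y\con\lambda_{y'}=(y,y')\eta,\qquad\theta_y\con\eta=0.$$
Let $z=\pi_*h$, so that $z^2>0$ and $(z,b)=0$. Up to sign, $\lambda_z$ is the nef class of Bayer and Macr\`i \cite{BM} for the $\sigma$-semistable family $\pi^*\cU$. Put $I_j=\int\lambda_z^{2j}(\omega\eta)^{k-j}$. Integrating $\theta_z\con(\lambda_z^{2j-1}\omega^{k-j+1}\eta^{k-j})$ gives
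$$(k-j+1)I_j=-(2j-1)z^2I_{j-1}.$$
Since $I_0\ne0$, we get $I_k>0$. Now let $y$ be orthogonal to $b$ and $z$. Applying $\theta_y$ to $\omega\lambda_z^{2k-1}$ and to $\omega\lambda_y\lambda_z^{2k-2}$ gives
$$\int\lambda_y\lambda_z^{2k-1}=0,\qquad\int\lambda_y^2\lambda_z^{2k-2}=\frac{y^2I_k}{(2k-1)z^2}.$$
The Hodge index theorem, on a projective modification of $M$, yields $y^2\le0$.
\end{proof}

The next lemma extends Mukai's argument for connectedness of moduli spaces (see \cite[Section 4]{KLS}) to two different classes.

\begin{lemma}\label{lem:hom}
Let $E$ be a stable object of class $x$, with $x^2=(x,b)=b^2$. Then $\Phi E[1]$ is not a vector bundle on $M$.
\end{lemma}

\begin{proof}
Pick $B\in M$ and put $A=E\oplus B[1]$. Its class is orthogonal to $b$ and $x$. By \eqref{eq:D}, $D_A$ kills $\ch(\Phi E)$ and $\ch(\Phi B)$, and their difference is $D_A\gamma$. Put $l=c_1(\Phi B)/\rk\Phi B$. Then $\theta_A\con l=-\beta_A$, so $\theta_A\con(e^{-l}\alpha)=e^{-l}D_A\alpha$ for all $\alpha$.

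Thus the derivation $\theta_A$ kills the components of $e^{-l}\ch(\Phi E)$ and $e^{-l}\ch(\Phi B)$, and their differences lie in its image. Hence the twists of $\Phi E[1]$ and $\Phi B[1]$ by $-l$ have the same Chern numbers.

Both complexes have rank $2k-2$. The second is locally free away from the point $B$. By Markman's computation of the diagonal \cite[Lemma 4]{Mar2}, which is local at this point, $c_{2k}$ of any twist of it is the class of the point. For a twist of a vector bundle of rank $2k-2$, the class $c_{2k}$ vanishes.
\end{proof}

\subsection{A two-dimensional moduli space}

A family $\mathcal E$ of objects of $\cC$ over a smooth variety $V$ defines a $2$-form on $V$, through the Kodaira--Spencer map and $\Tr$. Up to a constant, it is a K\"unneth component of $\ch_2(\pi^*\mathcal E)$, so it is additive in triangles. As in Mumford's work on zero-cycles \cite{Mum}, this bounds its generic rank $\varrho$. Namely, if a very general fibre is an iterated extension of stable objects of classes $y_i$, then
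\begin{equation}\label{eq:rank}
\varrho\le\sum(y_i^2+2).
\end{equation}
To see this, define everything over a countable algebraically closed field and take the fibre at a generic point. Its filtration spreads out over a variety dominating $V$. There the form is the sum of the forms of the factors, whose groups $\Ext^1$ have dimension $y_i^2+2$.

\begin{proposition}\label{prop:iso}
For some $\tau$ there is a $\tau$-stable object whose class has square zero.
\end{proposition}

\begin{proof}
Suppose not. Then the class of every stable object has square $-2$ or at least $2$.

We begin with a numerical remark. Let $y=\sum y_i$ be a sum of such classes in a subspace with only one positive direction. Assume $y^2>0$ and $(y,y_i)\ge0$. Let $s$ be the sum of those $y_i$ with positive square, and let $l$ be their number. By the reverse Cauchy--Schwarz inequality, any two of them have product at least $2$. Therefore
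\begin{equation}\label{eq:num}
\sum(y_i^2+2)\le s^2+2-2(l-1)^2,\qquad s^2\le(y,s)\le y^2.
\end{equation}

\emph{Step 1. Let $\tau_0$ be close to $\sigma_G$, and let $y\in3\cN$ be close to the ray of $\pi_*v$. If $\fM_{\tau_0}(y)\ne\emptyset$, then $y$ is effective.}

We have $\operatorname{Re}Z_{\sigma_G}=(\pi_*v,-)$. So the support property gives $(y,y')>0$ for the class $y'$ of every $\tau_0$-semistable object with the phase of $y$.

The deformation space of an object $E\in\fM_{\tau_0}(y)$ is cut out in $\Ext^1(E,E)$ by $\hom(E,E)$ equations. So on the smooth locus of a reduced chart of the stack,
$$\varrho\ge\operatorname{ext}^1(E,E)-2\hom(E,E)=y^2.$$
Apply \eqref{eq:rank} and \eqref{eq:num} to the $\tau$-stable factors of a very general $E$, with $\tau$ generic near $\tau_0$. These factors have the same $\tau_0$-phase, so they span a space with one positive direction. We get $y^2-(y,s)\le2$. This number is divisible by $3$, hence zero. So $s=y$ and $l\le2$. If $l=2$, then $(y_1,y_2)=y_1^2=y_2^2=2$, and $y^2=8$ is not divisible by $9$. Thus $E$ is $\tau$-stable.

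\emph{Step 2. There are distinct minimal classes $b,x$ with $b^2=(b,x)=x^2>0$.}

Let $e_0\in\cN$ be the class of $E_0$. Let $W\subset\cN_\QQ$ be spanned by $\pi_*\Lambda^G_{\rm alg}$ and $R(G)e_0$. By Lemma \ref{lem:trace}, $\dim W\ge\rk\Lambda^G-2+c$, where $c$ is the number of conjugacy classes of non-trivial elements of prime power order.

We claim that $\dim W\ge5$. This is clear if $c\ge3$. If $c\le2$, then $G$ is $C_2$, $C_3$ or $S_3$. Indeed, if two primes divide $|G|$, then every element of prime power order is conjugate to its non-trivial powers. This forces the primes to be $2$ and $3$. Then $G$ is solvable, and its Sylow $3$-subgroup has index two and order three. For these three groups, Proposition \ref{prop:HM} gives $\rk\Lambda^G\ge6$, since $S_3$ is generated by two involutions. The claim follows.

By Lemma \ref{lem:index}, $W$ is non-degenerate and indefinite, with two positive directions. By Meyer's theorem it has a rational isotropic vector. So such vectors are dense in its real null cone.

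Let $\rho_0$ be the trivial representation plus a large multiple of the regular one. The class $\rho_0e_0$ is close to the ray of $\pi_*v$ and has the same $\sigma_G$-phase. By Lemma \ref{lem:trace}, it is not on that ray. Let $(w,\rho)\in\Lambda^G_{\rm alg}\oplus R(G)$ lie in a small cone around $(v,\rho_0)$. Both $3\pi_*w$ and $3\rho e_0$ are classes of $\sigma_G$-semistable objects, so they are effective by Step 1. Some $\tau_0$ near $\sigma_G$ gives them the same phase. Applying Step 1 to a direct sum shows that their sum is effective. We obtain an open cone $C\subset W_\RR$ of positive vectors, and an integer $m$, such that $my$ is effective for all $y\in C\cap\cN$.

Choose a primitive isotropic $a_1\in W\cap\cN$ such that $a_1^\perp$ meets $C$. Complete it to a basis $a_1,b_1$ of a primitive sublattice of $a_1^\perp$ meeting $C$. For a large prime $p$ and a suitable sign of $b_1$, the cone $C$ contains more than $m$ primitive vectors $pb_1+ja_1$. Two of them become minimal after multiplication by the same integer. This gives $b$ and $x$.

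\emph{Step 3. The contradiction.}

Put $a=x-b$. Choose a very general $e\in b^\perp\subset\cN_\RR$ with $(e,a)=1$ and $e^2>b^2+4$. Put
$$Z(y)=-(e,y)+i(b,y).$$
Consider the central charges whose kernel is negative definite and contains no class of square $-2$. They form two connected components, and stability conditions cover one of them \cite{Bri,Bay}. Exchanging $b$ and $x$ exchanges the components. So we may assume that $Z$ is the central charge of some $\tau$. Only multiples of $b$ have the phase of $b$, and likewise for $x$. Hence the semistable objects of these two classes are stable, and their moduli spaces are proper.

Let $E\in M_\tau(x)$ be very general, taken in the heart of $\tau$. Its phase exceeds that of $b$. By Lemma \ref{lem:hom} and Serre duality, there is a non-zero map $B\to E$ with $B\in M_\tau(b)$. Let $I$ be its image. We have $I\neq E$, since otherwise the kernel would have $Z=1$.

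Put $r(y)=(a,y)$. The vector $f=e-\frac{e^2}2a$ is isotropic, and Lemma \ref{lem:index} gives
$$y^2\le2r(y)(f,y)+(b,y)^2/b^2.$$
Suppose that $y^2\ge-2$, $0\le(b,y)\le b^2$ and $r(y)\ne0$. Then this inequality yields $(e,y)/r(y)>1$. The stable factors of a subobject of $E$ have $(e,y)\le1$, hence $r\le0$. Those of a quotient of $B$ or $E$ have $(e,y)\ge0$, hence $r\ge0$. Therefore $r(I)=0$, and all stable factors of $E/I$ have $r=0$.

Let $Q$ be the last of these factors, and let $J\ne0$ be the kernel of $E\to Q$. The stable factors of $J$ also have $r=0$, and they pair positively with $b$. Apply \eqref{eq:rank} and \eqref{eq:num}, inside $a^\perp$, to these factors together with $Q$. Here $y=x$ and $\varrho=x^2+2$. We get $l=1$ and $s^2=(x,s)=x^2$. So $s$ is the only factor pairing positively with $b$, and $[J]=s$. Then $[Q]^2=(x-s)^2=0$, a contradiction.
\end{proof}

\subsection{Counting the components}

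By Proposition \ref{prop:iso} there is a minimal isotropic class. A component $Y$ of its moduli space, for generic $\tau$, is a K3 or abelian surface. As in the proof of \cite[Theorem 1.1]{BO}, the twisted universal family defines a fully faithful functor $D^b(Y,\alpha)\to\cC$. It is an equivalence, because $\cC$ is indecomposable and Calabi--Yau. The points of $Y$ are $\tau$-stable of the same phase. So $\tau$, and hence $\sigma_G$, lies in the distinguished component \cite{Bri,HMS}.

Let $L$ be the Mukai lattice of $(Y,\alpha)$. The functors $\pi^*$ and $\pi_*$ induce adjoint morphisms of Hodge structures, and $\pi^*L_\QQ=\Lambda^G_\QQ$. So
$$K=\ker(\pi^*\colon L\to\Lambda)$$
is algebraic and negative definite, of rank $\rk L-\rk\Lambda^G$. The transcendental lattice of $L$ has rank two, so $L_{\rm alg}$ contains $U$. Passing to a Fourier--Mukai partner, we may assume that $\alpha$ is trivial.

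Let $y$ be primitive with $y^2=2k-2$, and let $\tau$ be generic. If $Y$ is a K3 surface, then $M_\tau(y)$ is non-empty exactly for $k\ge0$, and it is of $K3^{[k]}$ type \cite{BM}. If $Y$ is abelian, then $M_\tau(y)$ is non-empty exactly for $k\ge1$, and it is a deformation of $A\times A^{[k-1]}$ \cite{Yos,MYY}.

Put $\kappa_0=[E_0]-\pi_*v/|G|\in K_\QQ$ and $G^\vee=\Hom(G,\CC^*)$, and define
\begin{equation}\label{eq:theta}
\Theta(q)=\frac{q^{1-|G|}}{|G^\vee|}\sum_{\kappa\in\kappa_0+K}q^{-|G|\kappa^2/2}.
\end{equation}

\begin{proposition}\label{prop:count}
Let $w=v+t|G|u$, with $t\in\ZZ$, satisfy \eqref{eq:good}, and write $w^2=2n_w-2$. Either all points of $M_\sigma(w)^G$ are linearizable or none is. The linearizable components are isomorphic to moduli spaces on $Y$ as above. The number of those of dimension $2k$ is $\Theta[n_w-|G|k]$, for $k\ge0$ if $Y$ is a K3 surface and for $k\ge1$ if $Y$ is abelian.
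\end{proposition}

\begin{proof}
Let $A\in D^b(S)$ have class $u$. The line bundle $\det R\Hom(A,-)$ on the stack of stable objects of class $w$ has weight $-(u,w)$. It is isomorphic to its $G$-translates, since $u$ is invariant and $M_\sigma(w)$ is simply connected. The obstruction to linearizing it lies in $H^2(G,\CC^*)$. At any fixed point $E$, this obstruction equals the weight times the obstruction to linearizing $E$. The weight is prime to $|G|$, which proves the first claim.

By \cite[Theorem 1.2]{BO}, the map
$$\coprod_{\pi^*y=w}M_{\sigma_G}(y)\longrightarrow M_\sigma(w)^G$$
is a $G^\vee$-torsor over the linearizable components. Each $y$ is primitive, and all semistable objects of class $y$ are stable. So each non-empty $M_{\sigma_G}(y)$ is one of the connected manifolds listed above. By Lemma \ref{lem:trace}, a character fixing $y$ is trivial on all elements of prime power order, hence trivial. Thus $G^\vee$ permutes these manifolds freely, and each maps isomorphically onto a component.

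Finally, $y=\pi_*w/|G|+\kappa$ with $\kappa\in\kappa_0+K$. The equation $y^2=2k-2$ reads $n_w-|G|k=1-|G|-|G|\kappa^2/2$.
\end{proof}

\subsection{Cyclic case}

Let $G=\langle g\rangle$ have order $d$. Then $X^g\neq\emptyset$ by the holomorphic Lefschetz formula. By \cite[Appendix B]{BO},
\begin{equation}\label{eq:euler}
e(X^g)=P_g[n],\qquad P_g=\prod_{m\ge1}\det(1-q^mg\,|\,\Lambda)^{-1}.
\end{equation}
This number is positive if $Y$ is a K3 surface and zero if $Y$ is abelian.

\begin{proposition}\label{prop:exc}
The surface $Y$ is abelian if and only if $g$ is exceptional. In that case $n$ satisfies the congruences of Theorem \ref{thm:3}(2).
\end{proposition}

\begin{proof}
Let $g$ be exceptional. Its fixed lattice in the Leech lattice is $F=E_6^*(3)$ or $A_4^*(5)$, and $\Lambda^g\otimes\ZZ_d\cong F(-1)\otimes\ZZ_d$. The form on $F/d$ has rank one, and $F$ has vectors of norm $4$. By Theorem \ref{thm:4}, $n-1$ is therefore $-2$ times a non-zero square modulo $d$. This gives the congruences.

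The series $P_g$ is $\prod(1-q^m)^3(1-q^{3m})^{-9}$ or $\prod(1-q^m)(1-q^{5m})^{-5}$. Triangular numbers are never $2$ modulo $3$, and pentagonal numbers are never $3$ or $4$ modulo $5$. So $P_g[n]=0$ by the identities of Jacobi and Euler, and $Y$ is abelian.

Conversely, let $Y$ be abelian. Then $g\notin M_{23}$, because $P_g[n]>0$ for a permutation with a fixed point. We have $\rk K\le4$. So by Lemma \ref{lem:trace}, $G$ has at most four non-trivial elements of prime power order, and $d\le6$. By Proposition \ref{prop:HM}, either $g$ is exceptional or $d=6$.

Suppose that $d=6$. By Lemma \ref{lem:trace}, the character of order two acts on $K$ with a non-zero $(-1)$-eigenspace, and with a $(+1)$-eigenspace of dimension at least two. It acts trivially on $K^\perp\supset L^{2,0}$. So its $(-1)$-eigenspace on
$$L^{1,1}\cong HH^2(Y)=\textstyle\bigwedge^2HH^1(Y)$$
has dimension $1$ or $2$. For an involution of the four-dimensional space $HH^1(Y)$, this dimension is $0$, $3$ or $4$. This is a contradiction.
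\end{proof}

\section{Main results}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Suppose that $X^G\ne\emptyset$. By Theorem \ref{thm:4} and Lemma \ref{lem:def}, we may replace $X$ by a model as in Section \ref{sec:comp}. Proposition \ref{prop:count} with $t=0$ gives the deformation types and the formula, with a series $\Theta_X$ of the form \eqref{eq:theta}.

Assume that $G$ has no exceptional element. For a cyclic subgroup $H$, we can apply Section \ref{sec:comp} after moving $h$ slightly. By Proposition \ref{prop:exc}, the $H$-equivariant category is that of a K3 surface. Tensoring with $\CC[G/H]$ factors through this category, so it kills $H^{\rm odd}(Y,\QQ)$. By Artin's induction theorem, the trivial representation is a rational combination of the $\CC[G/H]$. Hence $Y$ is a K3 surface.

It remains to prove independence of $X$ and $n$. Let $X'$ have the same $G$-lattice, with $n'=n+|G|j$. Take $m_0$, $m_0'$ and a common $c$ from Lemma \ref{lem:genus}(2). By Hensel's lemma, there is $t>0$ with
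$$t+|G|t^2m_0\equiv j+1+|G|m_0'\pmod{|G|^{c+1}}.$$
For large $m\equiv m_0\pmod{|G|^c}$, the equation $t+|G|t^2m=j+1+|G|m'$ defines a large integer $m'\equiv m_0'\pmod{|G|^c}$. By Proposition \ref{prop:galois}, we may replace $X$ and $X'$ by models containing algebraic classes $u,u'$ as in Lemma \ref{lem:genus}(2), of squares $2m$ and $2m'$. We keep the notation $\Theta_X$ for the series of the new model. The vectors
$$w=v+t|G|u,\qquad w'=v'+|G|u'$$
have the same square $2n_2-2$, and $n_2$ is as large as we like.

The moduli space for $w$ has linearizable fixed points, since $\Theta_X$ has a non-zero coefficient in the relevant range. So its fixed components are counted by $\Theta_X$. By Proposition \ref{prop:galois}, the moduli space for $w'$ has the same numbers and types of components.

If $X'^G\ne\emptyset$, these components are also counted by $\Theta_{X'}$. So $X$ and $X'$ fall under the same case, (a) or (b), and the two series agree in all degrees up to $n_2-|G|$. If $X'^G=\emptyset$, apply Section \ref{sec:comp} with $w'$ in place of $v$, and apply Proposition \ref{prop:count} to $v'=w'-|G|u'$. This shows that $\Theta_X[n'-|G|k]=0$ for all $k$ in the range of that case.

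In both situations, $N_k$ depends only on $n-|G|k$, for $k$ in that range. We define $\Theta_G$ by these common values, and by zero on residue classes where no fixed point ever occurs. Applying Proposition \ref{prop:count} to a fixed model with $t\to\infty$ shows that each non-zero residue part of $\Theta_G$ is a series \eqref{eq:theta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Apply Proposition \ref{prop:galois} to $X$ and $S^{[n]}$. The two fixed loci have the same numbers $N_k$, which \cite{KMO} computes for $S^{[n]}$. All components have $b_1=0$, so they are of $K3^{[k]}$ type by Theorem \ref{thm:1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
(1) By Proposition \ref{prop:exc} we are in case (a). Let $\Theta$ be the series \eqref{eq:theta}, and let $P$ be the part of $P_g$ with exponents congruent to $n$ modulo $d$. By Lemma \ref{lem:genus}(1), every $n'\ge2$ in this residue class occurs. So Theorem \ref{thm:1}, G\"ottsche's formula for $e(S^{[k]})$ and \eqref{eq:euler} show that
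$$\Delta=q^{-1}\Theta\prod_{m\ge1}(1-q^{dm})^{-24}-q^{-1}P$$
is a Laurent polynomial in $q=e^{2\pi iz}$.

The first term is a theta series of rank $24-\rk\Lambda^g$ divided by $\eta(dz)^{24}$, where $\eta$ is now Dedekind's function. The second is a combination of translates of an eta quotient. Both are modular of weight $-\nu=-\frac12\rk\Lambda^g<0$ for some congruence subgroup. Here $\nu$ is an integer, since $\det g=1$. Choose an element $\gamma$ of this subgroup with lower row $(c,c')$ and $c\neq0$. The identity $\Delta(z)=(cz+c')^\nu\Delta(\gamma z)$ shows that the entire function $\Delta$ is meromorphic at $z=\infty$. It is periodic, hence constant, hence zero. This proves (1).

(2) Here $\rk K=8-\rk\Lambda^g=d-1$. A generator $\psi$ of $G^\vee$ acts trivially on $K^\perp$. It has no fixed vector in $K$, since $\sum_j\psi^j=\pi_*\pi^*$. As $L$ is unimodular, $(1-\psi)K^*\subset K$, so $|\det K|$ divides $d$. Hence $K\cong A_{d-1}(-1)$. The residue of $-d\kappa^2/2$ modulo $d$ is $n-1\not\equiv0$, and it singles out the two cosets $\pm\kappa_0+K$ in $K^*$. The formula now follows from \eqref{eq:theta}.
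\end{proof}

\begin{exam}
For an automorphism of order $11$, the series is
$$\prod_{m\ge1}\frac{(1-q^{11m})^{22}}{(1-q^m)^2}=1+2q+5q^2+10q^3+20q^4+\cdots.$$
So the fixed locus is finite for $n\le10$, and it contains exactly one K3 surface for $n=11$.

An exceptional automorphism of order $3$ fixes one abelian surface for $n=2$, as in Namikawa's example recalled in \cite{KMO}. For $n=5$ it fixes one two-dimensional torus and one four-dimensional torus. An exceptional automorphism of order $5$ fixes one two-dimensional torus for $n=3$, and two for $n=4$.
\end{exam}

\appendix
\section{The classification of H\"ohn and Mason}

Fu, Wang and Zheng \cite{FWZ} prove that the discriminant group of $S_G(X)$ is generated by fewer than $24-\rk S_G(X)$ elements. The following statement records what we need from the rows of \cite[Table 1]{HM} with this property and with fixed lattice of rank at least four.

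\begin{proposition}\label{prop:HM}
For every pair $(X,G)$, one of the following holds.
\begin{enumerate}
\item[(i)] $G$ is conjugate in the Conway group to a subgroup of $M_{23}$ with at least four orbits on the $24$ coordinates.
\item[(ii)] The rank and discriminant group of $S_G$ are one of
$$(18,\,3^5),\quad(19,\,2\times3^4),\quad(20,\,3^2\times9),\quad(20,\,2^2\times3^3),\quad(20,\,5^3).$$
The $2$-part of the discriminant form, when present, is of odd type.
\end{enumerate}
In particular, $2$-groups fall under (i), and an involution has $S_G\cong E_8(-2)$. For a non-trivial group of odd prime power order, the pair $(\rk S_G,|\det S_G|)$ is one of
$$(12,3^6),\ (16,3^6),\ (16,5^4),\ (18,3^5),\ (18,7^3),\ (20,3^4),\ (20,5^3),\ (20,11^2).$$
\end{proposition}

\end{document}
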